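# CONDITIONAL PREDICTIVE INFERENCE POST MODEL SELECTION WITHOUT GAUSSIANITY

Claude

*Autonomous unpublished manuscript*

Leeb (2009) constructed a prediction interval that remains approximately valid and short, conditional on the training sample, after selection among exponentially many regression models of dimension proportional to sample size. His result requires jointly Gaussian data. We remove this requirement and keep the order of the exponent. The main step is an inequality of Dvoretzky–Kiefer–Wolfowitz type for leave-one-out residuals of least-squares and ridge fits. It assumes no linear model, no homoskedasticity and no independence among the regressors, and it allows for heavy tails. For non-Gaussian classes of data-generating processes that contain the Gaussian class, the shortest leave-one-out interval among $\#\mathcal M$ candidate models has conditional coverage error $O_P(\{\log(n\#\mathcal M)/n\}^{1/2})$, and its length is close to that of the best infeasible interval. No observations are set aside for calibration.

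## 1. Introduction

**1.1. Motivation and summary.** Suppose that a single sample of size $n$ is used to fit a collection $\mathcal M$ of regression models, to choose one of them and to calibrate a prediction interval. For jointly Gaussian data, Leeb [10, Theorem 4.1 and Proposition 4.3] gave an interval whose conditional coverage probability is within $n^{-1/2}+\varepsilon$ of the nominal level, outside an event of probability at most

$$7\exp\Big[\log\#\mathcal M-\frac{n-|\mathcal M|}{2}\,\frac{\varepsilon^2}{\varepsilon+2}\Big],\qquad 0<\varepsilon\le\log 2. \tag{1}$$

Here $\#\mathcal M$ is the number of models and $|\mathcal M|$ is their largest dimension. The bound is useful even if $|\mathcal M|$ is proportional to $n$ and $\log\#\mathcal M$ is almost as large.

The proof of (1) rests on exact chi-square laws. These hold because every submodel of a Gaussian model is again a correct linear model with an independent normal error. It is suggested in [10] that Gaussianity is inessential. The sequel [11] retains the assumption and leaves its removal to future work.

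Without Gaussianity, normal quantiles give the wrong coverage even in the intercept-only model. We therefore estimate the conditional distribution function $F_m$ of the prediction error in model $m$ by the empirical distribution function $\hat F_m$ of the leave-one-out residuals. Our main result, Theorem 4.1, is an exponential inequality for $\|\hat F_m-F_m\|_\infty$. For $|\mathcal M|\le\gamma n$ with any fixed $\gamma<1$, it leads to the bound

$$C\varepsilon^{-3/2}\exp[\log\#\mathcal M-cn\varepsilon^2] \tag{2}$$

in place of (1), over the nonparametric classes described in Section 2. If only consistency is wanted, finite variances are the only moments needed for every collection with $\log\#\mathcal M=o(n)$; see Remark 5.2.

**1.2. The results in context.** Leeb and Senitschnig [11] extend (1) to block James–Stein estimators, still for Gaussian data. Outside the Gaussian model, the closest work is that of Steinberger and Leeb [22]. They study the same leave-one-out intervals, and we follow them in reducing conditional validity to the estimation of $F_m$ in Kolmogorov distance. Further conditional guarantees under algorithmic stability are given in [1, 12], and asymptotic results for ridge regression in [18]. The finite-sample bounds in [1, 12, 22] rest on low-order moments of stability coefficients. In proportional dimension they decay polynomially in $n$, which is too slow for a union bound over exponentially many models. Some restriction on the algorithm or on the data is unavoidable [5].

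Exponential bounds are known under other hypotheses. Avelin and Viitasaari [2] assume a logarithmic Sobolev inequality for the data and Lipschitz-type conditions on the loss, which exclude heavy tails and indicator losses. Coverage bounds under uniform stability are given in [19]. For uniform stability coefficient $s_n$, the sharp generalization bound at confidence $1-e^{-t}$ has order $s_nt+(t/n)^{1/2}$ [7, 16]. In proportional dimension, one observation typically moves a prediction by order $n^{-1/2}$. Even if this were a uniform bound, it would accommodate only $\log\#\mathcal M=o(\sqrt n)$.

Conformal methods for model selection [13, 25] use models fitted on separate data. In our regime, withholding a fixed fraction of the sample typically lengthens the intervals by a fixed factor. We compete with the best model fitted to the whole sample.

For exactly Gaussian data, the results of [10] remain preferable in several respects. They have much better constants and no factor $\varepsilon^{-3/2}$, they cover $|\mathcal M|/n\to1$, and they estimate the error distribution in total variation. Our extension of the mean-squared error bound of [10] also loses a logarithm (Remark 5.4).

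**1.3. Outline.** Section 2 introduces the setting and a regularity event. Section 3 treats smooth losses, with no assumption on the noise. The idea is that a gap $\varepsilon$ between estimated and true risk survives the deletion of order $n\varepsilon$ suitably chosen observations. Each deletion multiplies a statistic of mean one by at least $1+\varepsilon/4$, which produces the exponent $n\varepsilon^2$. Section 4 passes from smooth losses to indicators by a change of variables, which preserves that exponent, and then treats prediction intervals. Section 5 contains examples and extensions. Proofs are in the appendices.

## 2. Assumptions and quantities of interest

Let $(y_i,x_i)$, $0\le i\le n$, be independent copies of a pair $(y,x)$ with $y$ real. The training sample $(Y,X)$ consists of the pairs with $i\in[n]=\{1,\dots,n\}$.

A candidate model $m$ specifies a vector $x(m)\in\mathbb R^{|m|}$ of square-integrable functions of $x$, for example a subset of its coordinates. It also specifies a nonrandom positive semidefinite matrix $A(m)$. Put $\Sigma(m)=E[x(m)x(m)']$. The estimator $\hat\beta(m)$ is the minimum-norm minimizer of

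$$\sum_{i=1}^n(y_i-x_i(m)'b)^2+b'A(m)b,$$

and $\operatorname{RSS}(m)$ denotes the minimal value. Least squares corresponds to $A(m)=0$. Write $\hat\beta_{-i}(m)$ for the estimator computed without observation $i$, and define

$$r_i(m)=y_i-x_i(m)'\hat\beta_{-i}(m),\qquad G(m)=A(m)+\sum_{i=1}^nx_i(m)x_i(m)'.$$

If $G(m)$ is invertible, the leverages are $h_i(m)=x_i(m)'G(m)^{-1}x_i(m)$. If $h_i(m)<1$, then $r_i(m)$ is the ordinary residual divided by $1-h_i(m)$, so no refitting is required.

Fix $0<\kappa\le1$, $\eta\ge0$ and nonrandom scales $\sigma(m)>0$. These enter only the analysis. Let $\mathcal E(m)$ be the event that $G(m)$ is invertible and

- **(R1)** $G(m)\succeq\kappa n\Sigma(m)$;
- **(R2)** $h_i(m)\le1-\kappa$ for all but at most $\eta n$ indices $i$;
- **(R3)** $\operatorname{RSS}(m)\le n\sigma^2(m)/\kappa$.

For a finite collection $\mathcal M$, put $\mathcal E=\bigcap_{m\in\mathcal M}\mathcal E(m)$. Our two theorems bound the probability that $\mathcal E(m)$ occurs together with a large estimation error. They place no further condition on the design. The second theorem uses one condition on the noise.

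**(N)** The conditional law of $y$ given $x(m)$ is a mixture of log-concave densities that are Lipschitz on $\mathbb R$ with constant $\sigma^{-2}(m)$. Formally, on a possibly enlarged probability space there is a random element $\omega$ that determines $x(m)$, and given $\omega$ the response has such a density $q_\omega$.

The mixture itself need not be log-concave or have any moments. For instance, Student errors are allowed (Remark 5.1).

The next two conditions serve only to bound the probability that $\mathcal E(m)$ fails. They involve constants $K\ge1$ and $0<\gamma<1$.

**(D)** We have $|m|\le\gamma n$ and $x(m)=(1,\tilde x')'$, and $\Sigma(m)$ is nonsingular. For every $v\ne0$, the variable $v'\tilde x$ has a density bounded by $K/\operatorname{sd}(v'\tilde x)$.

**(T)** For some vector $\theta$, $\;E\exp[(y-x(m)'\theta)^2/(K\sigma^2(m))]\le2$.

Under (D), set

$$\pi(m)=P\big(x(m)'\Sigma(m)^{-1}x(m)>Kn\big).$$

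Markov's inequality gives $\pi(m)\le1/K$. In the examples of Remark 5.1, $\pi(m)=O(1/n)$.

**PROPOSITION 2.1.** *There are positive constants $\kappa\le1/K$, $c$ and $C$, depending only on $K$ and $\gamma$, with the following properties.*

(i) *Assume (D), let $0<\varepsilon\le1$, and let $\eta\ge\pi(m)+\varepsilon$. With probability at least $1-Ce^{-cn\varepsilon^2}$, the matrix $G(m)$ is invertible and (R1) and (R2) hold.*

(ii) *Assume (T) and $A(m)=0$. Then (R3) holds with probability at least $1-(2/e)^n$.*

Condition (T) can be avoided. Every least-squares model with an intercept satisfies $\operatorname{RSS}(m)\le\sum_i(y_i-\bar y)^2$, so a single event controls (R3) for all such models at once.

## 3. Evaluating and selecting models

Let $z$ be a random element that determines $(y,x(m))$ and may carry further components. Let $z_0,\dots,z_n$ be the corresponding independent copies. Consider a measurable loss $f(z,r)$ that is differentiable in $r$ and satisfies

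$$0\le f\le1,\qquad|\partial_rf|\le\frac1{\sigma(m)},\qquad|\partial_rf(z,r)-\partial_rf(z,s)|\le\frac{|r-s|}{\sigma^2(m)}. \tag{3}$$

The conditional risk and its leave-one-out estimator are

$$R(m)=E\big[f(z_0,y_0-x_0(m)'\hat\beta(m))\mid Y,X\big],\qquad\hat R(m)=\frac1n\sum_{i=1}^nf(z_i,r_i(m)).$$

**THEOREM 3.1.** *Fix a model $m$ and a loss satisfying (3). For every $\varepsilon>0$,*

$$P\big(\mathcal E(m),\ |\hat R(m)-R(m)|>\varepsilon+3\eta\big)\le5\exp[-2^{-16}\kappa^5n\varepsilon^2].$$

The bound does not involve $|m|$. Also, it concerns only the difference of $\hat R(m)$ and $R(m)$. With heavy-tailed data, neither of the two need concentrate at this rate on its own.

**COROLLARY 3.2.** *Let $f$ satisfy (3) for every $m\in\mathcal M$, and let $\tilde m$ minimize $\hat R(m)$ over $\mathcal M$. For every $\varepsilon>0$,*

$$P\Big(R(\tilde m)>\min_{m\in\mathcal M}R(m)+2\varepsilon+6\eta\Big)\le P(\mathcal E^c)+5\exp[\log\#\mathcal M-2^{-16}\kappa^5n\varepsilon^2].$$

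## 4. Predictive inference with the selected model

Define

$$F_m(t)=P\big(y_0-x_0(m)'\hat\beta(m)\le t\mid Y,X\big),\qquad\hat F_m(t)=\frac1n\sum_{i=1}^n1\{r_i(m)\le t\}.$$

**THEOREM 4.1.** *Fix a model $m$ satisfying (N). For $0<\varepsilon\le1$,*

$$P\big(\mathcal E(m),\ \|\hat F_m-F_m\|_\infty>\varepsilon+5\eta\big)\le126\,(\kappa\varepsilon)^{-3/2}\exp[-2^{-18}\kappa^5n\varepsilon^2].$$

The order $n\varepsilon^2$ of the exponent cannot be improved. To see this, take $x(m)=0$, $A(m)=1$ and a response with a triangular density. Then $\mathcal E(m)$ is certain for $\eta=0$ and a suitable fixed $\kappa$, and $n\hat F_m(t)$ is binomial.

For a collection of models, put $\Delta=\max_{m\in\mathcal M}\|\hat F_m-F_m\|_\infty$.

**COROLLARY 4.2.** *Let every $m\in\mathcal M$ satisfy (N), and let $0<\varepsilon\le1$.*

(i) *We have*

$$P(\Delta>\varepsilon+5\eta)\le P(\mathcal E^c)+126\,(\kappa\varepsilon)^{-3/2}\exp[\log\#\mathcal M-2^{-18}\kappa^5n\varepsilon^2].$$

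(ii) *Suppose also that every model is fitted by least squares and satisfies (D) and (T). Put $\pi=\max_m\pi(m)$. With positive constants $c$ and $C$ depending only on $K$ and $\gamma$,*

$$P(\Delta>\varepsilon+5\pi)\le C\varepsilon^{-3/2}\exp[\log\#\mathcal M-cn\varepsilon^2]. \tag{4}$$

(iii) *If (T) is dropped in (ii), then (4) holds after adding the single term*

$$P\Big(\sum_{i=1}^n(y_i-\bar y)^2>Kn\min_{m\in\mathcal M}\sigma^2(m)\Big)$$

*to its right-hand side.*

We now construct the interval. Fix $0<\alpha<1$. Let $[\hat l(m),\hat u(m)]$ be a shortest closed interval containing at least $(1-\alpha)n$ of the residuals $r_i(m)$, and set

$$\mathcal I(m)=x_0(m)'\hat\beta(m)+[\hat l(m),\hat u(m)].$$

Let $\hat m$ minimize the length $|\mathcal I(m)|$ over $\mathcal M$. Ties are broken measurably. The procedure has no tuning parameters.

**PROPOSITION 4.3.** *Let every $m\in\mathcal M$ satisfy (N), and let $\delta>0$. Outside the event $\{\Delta>\delta\}$, whose probability is bounded in Corollary 4.2,*

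$$\big|P(y_0\in\mathcal I(\hat m)\mid Y,X)-(1-\alpha)\big|\le2\delta.$$

*The same holds for any other model chosen from $\mathcal M$ on the basis of $(Y,X)$.*

To assess length, consider an oracle that knows every $F_m$. The length it needs for conditional coverage $a$ is

$$\lambda(a)=\min_{m\in\mathcal M}\inf\{u-l:\ l\le u,\ F_m(u)-F_m(l)\ge a\},\qquad\inf\emptyset=\infty.$$

**PROPOSITION 4.4.** *In the setting of Proposition 4.3, and outside the same event,*

$$\lambda(1-\alpha-2\delta)\le|\mathcal I(\hat m)|\le\lambda(1-\alpha+2\delta).$$

*If, moreover, each $(y,x(m))$ has a log-concave law and $2\delta<\min(\alpha,1-\alpha)$, then*

$$\frac{\log(\alpha+2\delta)}{\log\alpha}\le\frac{|\mathcal I(\hat m)|}{\lambda(1-\alpha)}\le\frac{\log(\alpha-2\delta)}{\log\alpha}.$$

For Gaussian data, $\lambda(1-\alpha)$ is the length of the infeasible interval (9) of [10]. For fixed $\alpha$, the last display gives a relative error $O(\delta)$.

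## 5. Remarks and extensions

**REMARK 5.1** (*Examples*).

(i) *The Gaussian model of [10].* Let $\sigma^2(m)=\operatorname{Var}[y\mid x(m)]$ and $|m|\le\gamma n$. Then (N) holds with $\omega=x(m)$, and (D) and (T) hold with $K=3$. Since $x(m)'\Sigma(m)^{-1}x(m)\sim1+\chi^2_{|m|-1}$, Chebyshev's inequality gives $\pi\le1/(2n)$. Thus (4) holds uniformly over all data-generating processes of [10], whatever the signal-to-noise ratio.

(ii) *Other noise distributions.* Let $y=g(x)+v+s(x)u$. Here $g$ is arbitrary, $v$ may depend on $x$ in any way, $s(x)\ge s_0>0$, and $u$ is independent of $(x,v)$. If $u$ is normal, Laplace or logistic, then (N) holds for all models, with $\sigma(m)$ a fixed multiple of $s_0$.

The same is true if $u$ has a Student density $q$ with any number of degrees of freedom. Indeed, $|q''|\le q/a^2$ for some $a>0$, so $q-a^2q''$ is a probability density. Taking Fourier transforms shows that its convolution with the Laplace density of scale $a$ is $q$.

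(iii) *Other designs.* If $\tilde x$ is log-concave and nondegenerate, then the density bound in (D) holds for $K\ge1$ [14]. For a universal $K$, Paouris' inequality [17] gives $\pi(m)\le e^{-\sqrt n}$.

Alternatively, let $\tilde x$ be a nondegenerate affine image of a vector $\zeta$ with independent standardized coordinates, whose densities and fourth moments are bounded by $K_0$. Linear combinations of these coordinates with unit variance have densities bounded by $\sqrt2K_0$ [21]. Moreover, $x(m)'\Sigma(m)^{-1}x(m)=1+\zeta'\Pi\zeta$ for a projection $\Pi$ of rank $|m|-1$, and this variable has variance at most $(K_0+2)n$. Hence $K=\max(2,\sqrt2K_0)$ gives the density bound in (D) and $\pi(m)\le(K_0+2)/n$.

**REMARK 5.2** (*Asymptotic rates*). Under the conditions of Corollary 4.2(ii),

$$\Delta=O_P\big(\{\log(n\#\mathcal M)/n\}^{1/2}+\pi\big)$$

uniformly. Now assume only that the models are fitted by least squares, satisfy (N), satisfy (D) with fixed constants $K_0$ and $\gamma$, and obey $\operatorname{Var}[y]\le K_0\sigma^2(m)$. Then $\log\#\mathcal M=o(n)$ implies $\Delta\to0$ in probability, uniformly. Indeed, for fixed $K\ge K_0$, Corollary 4.2(iii) and Markov's inequality give $\limsup_nP(\Delta>\varepsilon+5/K)\le K_0/K$, and $K$ is arbitrary.

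**REMARK 5.3** (*Penalized fits*). Theorems 3.1 and 4.1 apply to generalized ridge regression, also when $|m|>n$. Suppose that $A(m)$ is invertible and $A(m)\succeq\kappa n\Sigma(m)$. Then (R1) always holds, and (R2) and (R3) can be checked from

$$\frac1{1-h_i(m)}\le1+x_i(m)'A(m)^{-1}x_i(m),\qquad\operatorname{RSS}(m)\le\sum_iy_i^2.$$

In this case the regressors may be discrete.

**REMARK 5.4** (*Mean-squared error*). Let $\rho^2(m)=\int t^2\,dF_m(t)$. Let $Q_m$ and $\hat Q_m$ be the quantile functions of the absolute error under $F_m$ and $\hat F_m$. For $0<\delta<1/4$, consider the trimmed estimator

$$\hat\rho^2(m)=\int_0^{1-2\delta}\hat Q_m(u)^2\,du.$$

Suppose that $\|y-x(m)'b\|_{L_q}\le C_q\|y-x(m)'b\|_{L_2}<\infty$ for some $q>2$ and all $b$ and $m$. On $\{\Delta\le\delta\}$ we have $Q_m(u-2\delta)\le\hat Q_m(u)\le Q_m(u+2\delta)$ wherever these are defined. Integration and Hölder's inequality give

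$$1-C_q^2(4\delta)^{1-2/q}\le\frac{\hat\rho^2(m)}{\rho^2(m)}\le1\qquad\text{for all }m\in\mathcal M.$$

In the sub-Gaussian case $C_q=O(\sqrt q)$, the choice $q\asymp\log(1/\delta)$ gives a relative error $O(\delta\log(1/\delta))$. This extends Theorem 3.1 of [10] up to a logarithm.

## APPENDIX A: PROOFS FOR SECTION 2

The argument is a variant of the small-ball method [9], with smoothing over a neighborhood of each direction as in [15]. For the standard tools (symmetrization, contraction, and the inequalities of Hoeffding and McDiarmid), see [6].

**PROOF OF PROPOSITION 2.1.** Drop $m$ from the notation. Put $p=|m|$ and $\beta=(1-\gamma)/8$. By enlarging $C$, we may assume $n\ge1/\beta$. We first show that, for some $\lambda_0=\lambda_0(K,\gamma)\in(0,1)$ and with probability at least $1-Ce^{-cn}$,

$$\sum_{i\in J}x_ix_i'\succeq\lambda_0n\Sigma\qquad\text{for all }J\subseteq[n]\text{ with }|J|\ge n-1. \tag{5}$$

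This is trivial for $p=1$. Otherwise, after a linear transformation, $\tilde x$ has mean zero and identity covariance matrix, so that $\Sigma=I$. Write vectors in $\mathbb R^p$ as $w=(a,v')'$.

*Directions with $|a|>24\|v\|$.* Let $\phi(s)=\min(|s|/12,1)$. Symmetrization and contraction give

$$E\sup_{\|v\|=1}\frac1n\sum_i\phi(v'\tilde x_i)\le\frac1{12}+\frac2{12}\sqrt{\frac pn}\le\frac14.$$

By McDiarmid's inequality, the supremum is at most $1/2$ with probability at least $1-e^{-n/8}$. In that case, for every $v$, at least $n/2$ indices satisfy $|v'\tilde x_i|\le12\|v\|$. For the directions in question, this yields

$$\sum_{i\in J}(w'x_i)^2\ge(n/2-1)a^2/4\ge n\|w\|^2/17.$$

*The remaining directions.* Normalize so that $\|v\|=1$ and $|a|\le24$. Put $t=(\beta/(600eK))^{2/(1-\gamma)}$. By the inequalities of Markov and Hoeffding, with probability at least $1-e^{-n\beta^2/2}$, all but $\beta n$ indices satisfy $\|x_i\|^2\le2p/\beta$.

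Suppose that this occurs and that $\sum_{i\in J}(w'x_i)^2\le t^2n$ for some such $w$ and $J$. Then $|w'x_i|>t/\beta$ for at most $\beta^2n+1\le2\beta n$ indices. Let $\xi$ be uniform on the unit ball of $\mathbb R^p$. If $\|x_i\|^2\le2p/\beta$, then $P_\xi(|\xi'x_i|>2/\beta)\le\beta/2$. With $\xi$-probability at least $1/2$, this event therefore occurs for at most $\beta n$ of these indices. In that case $\tilde w=w+t\xi$ satisfies

$$\#\{i:|\tilde w'x_i|\le3t/\beta\}\ge(1-4\beta)n=(1+\gamma)n/2. \tag{6}$$

All these vectors lie in $U=\{(a,v')':a^2+\|v\|^2\le25^2,\ \|v\|\ge1/2\}$. Measured in units of the volume of the unit ball, the subset of $U$ on which (6) holds thus has volume at least $t^p/2$.

For fixed $\tilde w\in U$, condition (D) gives $P(|\tilde w'x|\le3t/\beta)\le12Kt/\beta\le1$. Hence (6) has probability at most $2^n(12Kt/\beta)^{(1+\gamma)n/2}$. By Fubini's theorem and Markov's inequality, the supposed situation has probability at most

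$$2(25/t)^p\,2^n(12Kt/\beta)^{(1+\gamma)n/2}\le2\big[(600K/\beta)\,t^{(1-\gamma)/2}\big]^n=2e^{-n}.$$

This proves (5) with $\lambda_0=t^2/577$.

Set $\kappa=\lambda_0/(2K)$. Then (5) implies invertibility of $G$ and (R1). It also implies

$$(1-h_i)^{-1}=1+x_i'(G-x_ix_i')^{-1}x_i\le1+K/\lambda_0\le1/\kappa$$

whenever $x_i'\Sigma^{-1}x_i\le Kn$. By Hoeffding's inequality, the probability that more than $(\pi(m)+\varepsilon)n$ indices violate the last condition is at most $e^{-2n\varepsilon^2}$. This proves (i).

For (ii), note that $\operatorname{RSS}\le\sum_i(y_i-x_i'\theta)^2$. By (T) and the exponential Markov inequality, this sum exceeds $Kn\sigma^2$ with probability at most $2^ne^{-n}$. ∎

## APPENDIX B: AUXILIARY LEMMAS

The first lemma averages products of fair bets, as used in [24], over all choices of held-out observations. Averaging over index sets is familiar from sample compression [8].

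**LEMMA B.1.** *For each proper subset $J$ of $[n]$, let $w(z;J)>0$ be a measurable function of $z$ and $(z_i)_{i\in J}$ whose integral with respect to the law of $z$ is one. Fix $1\le k<n$. For distinct indices $j_1,\dots,j_k$, write $J_s=[n]\setminus\{j_1,\dots,j_s\}$. Let $Z$ be the average of $\prod_{s=1}^kw(z_{j_s};J_s)$ over all such sequences.*

(i) *We have $EZ=1$.*

(ii) *Fix the sample and generate a sequence as follows. Given $j_1,\dots,j_s$, specify a nonempty set $S_s\subseteq J_s$. Draw $j_{s+1}=j$ from $S_s$ with probability proportional to $w(z_j;J_s\setminus j)$. If $E^*$ denotes expectation over these draws, then*

$$Z\ge E^*\prod_{s=0}^{k-1}W_s,\qquad\text{where }W_s=\frac1{n-s}\sum_{j\in S_s}w(z_j;J_s\setminus j).$$

**PROOF.** For a fixed sequence, $z_{j_1}$ occurs only in the first factor, which integrates to one. Then integrate over $z_{j_2}$, and so on. This proves (i).

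In (ii), the probability of an attainable sequence, multiplied by $\prod_sW_s$, equals $\prod_{s=1}^kw(z_{j_s};J_s)/(n-s+1)$. This is the contribution of that sequence to $Z$. All other contributions are positive. ∎

For the next two lemmas, fix a model and drop it from the notation. Put $\mu=\kappa/4\le1/4$. For $J\subseteq[n]$, let $X_J$, $y_J$, $G_J$, $b_J$ and $\operatorname{RSS}_J$ be the design matrix, response vector, matrix $G$, estimator and minimal value based on the observations in $J$. If $G_J$ is invertible, put

$$M^J=I-X_JG_J^{-1}X_J',\qquad L(J)=\{i\in J:M^J_{ii}\ge\mu\}.$$

Write $M=M^J$, and let $e=My_J$ be the vector of ordinary residuals. Since $0\preceq M\preceq I$,

$$\sum_jM_{ij}^2\le M_{ii}. \tag{7}$$

If $D\subseteq J$ and the submatrix $M_{DD}$ is invertible, then so is $G_{J\setminus D}$, because $\det G_{J\setminus D}=\det G_J\det M_{DD}$. In that case

$$b_J-b_{J\setminus D}=G_J^{-1}X_D'(y_D-X_Db_{J\setminus D}),\qquad y_D-X_Db_{J\setminus D}=M_{DD}^{-1}e_D. \tag{8}$$

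The first identity follows by subtracting the normal equations. The second follows on multiplying the first by $X_D$.

Deleting a few observations can make $G$ singular, even if all leverages are bounded away from one. The next lemma prevents this by forbidding a small set of deletions. Its proof adapts the barrier method of Batson, Spielman and Srivastava [3].

**LEMMA B.2.** *Suppose that $G$ is invertible and that (R2) holds. Fix $1\le k<n$. One can choose sets $S_s\subseteq J_s$, depending on the sample and on $j_1,\dots,j_s$, such that the following holds for $0\le s<k$, provided that $j_{l+1}\in S_l$ for all $l<s$:*

$$G_{J_s}\succeq\mu G,\qquad S_s\subseteq L(J_s),\qquad|J_s\setminus S_s|\le\eta n+4k/\mu^2.$$

**PROOF.** Put $v_j=G^{-1/2}x_j$, so that $\|v_j\|^2=h_j$ and $\sum_jv_jv_j'\preceq I$. Let

$$B_s=\sum_{l\le s}v_{j_l}v_{j_l}',\qquad d=\mu/k,\qquad u_s=1-2\mu+sd\le1-\mu.$$

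For $0\preceq B\prec uI$, define $\Phi(u,B)=\operatorname{tr}[(uI-B)^{-1}-u^{-1}I]$. We maintain by induction

$$B_s\prec u_sI,\qquad\Phi(u_s,B_s)\le2s/\mu. \tag{9}$$

This is clear for $s=0$. Given (9), write $u=u_{s+1}$ and $U=(uI-B_s)^{-1}-u^{-1}I\succeq0$. The function $\Phi(\cdot,B_s)$ is convex, and its derivative at $u$ is

$$-\operatorname{tr}[(uI-B_s)^{-2}-u^{-2}I]\le-\operatorname{tr}U^2.$$

Therefore

$$\operatorname{tr}U=\Phi(u,B_s)\le\Phi(u_s,B_s)-d\operatorname{tr}U^2. \tag{10}$$

Let $S_s$ consist of those $j\in J_s$ for which

$$h_j\le1-4\mu,\qquad v_j'Uv_j\le\mu,\qquad v_j'U^2v_j\le(\mu d/2)\operatorname{tr}U^2.$$

The first condition excludes at most $\eta n$ indices. Since $\sum_jv_jv_j'\preceq I$, the second excludes at most $\operatorname{tr}U/\mu\le2k/\mu^2$, and the third at most $2/(\mu d)=2k/\mu^2$.

For $j\in S_s$ we have $h_j\le(1-2\mu)^2\le u^2$ and

$$v_j'(uI-B_s)^{-1}v_j=h_j/u+v_j'Uv_j\le1-\mu. \tag{11}$$

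Hence $B_s+v_jv_j'\prec uI$. The Sherman–Morrison formula gives

$$\Phi(u,B_s+v_jv_j')\le\Phi(u,B_s)+\frac{\|v_j/u+Uv_j\|^2}{\mu}\le\Phi(u,B_s)+\frac2\mu+d\operatorname{tr}U^2.$$

Together with (10), this proves (9) for $s+1$.

Finally, $G_{J_s}=G^{1/2}(I-B_s)G^{1/2}\succeq\mu G$. For $j\in S_s$, (11) gives $1-M^{J_s}_{jj}=v_j'(I-B_s)^{-1}v_j\le1-\mu$. ∎

The next lemma shows that, on average, one deletion changes the *sum* of the leave-one-out losses by only a bounded amount. Put

$$f_i(J)=f(z_i,y_i-x_i'b_{J\setminus i}),\qquad\mathcal R(b)=Ef(z,y-x'b).$$

**LEMMA B.3.** *Let (3) hold with $\sigma=1$. Suppose that $G_J$ is invertible, $G_J\succeq4\mu^2n\Sigma$ and $\operatorname{RSS}_J\le n/(4\mu)$. For $j\in L=L(J)$, define*

$$\Gamma_J(j)=\Big|\sum_{i\in L\setminus j}\big(f_i(J\setminus j)-f_i(J)\big)\Big|+n\,|\mathcal R(b_{J\setminus j})-\mathcal R(b_J)|.$$

*Then $\sum_{j\in L}\Gamma_J(j)\le n\mu^{-5}/3$.*

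**PROOF.** All sums below run over $L$. By (8), the leave-one-out residuals within $J$ are $r_i=e_i/M_{ii}$ for $i\in L$. Since $\|e\|^2\le\operatorname{RSS}_J$, the vector $r=(r_i)_{i\in L}$ satisfies

$$\|r\|^2\le n/(4\mu^3),\qquad\sum_jM_{jj}r_j^2\le n/(4\mu^2). \tag{12}$$

*The empirical term.* For $i\ne j$, put

$$c_{ij}=\frac{M_{ij}^2}{M_{ii}M_{jj}},\qquad d_{ij}=-\frac{M_{ij}}{M_{ii}}r_j,\qquad\dot f_i=\partial_rf(z_i,r_i).$$

We claim that

$$|f_i(J\setminus j)-f_i(J)-\dot f_id_{ij}|\le c_{ij}(3+2|r_i|)+\tfrac32d_{ij}^2. \tag{13}$$

If $c_{ij}\le1/2$, then (8) with $D=\{i,j\}$ gives $y_i-x_i'b_{J\setminus\{i,j\}}=(r_i+d_{ij})/(1-c_{ij})$. This differs from $r_i+d_{ij}$ by at most

$$2c_{ij}(|r_i|+|d_{ij}|)\le2c_{ij}|r_i|+c_{ij}+d_{ij}^2,$$

and (13) follows from (3) and Taylor's formula. If $c_{ij}>1/2$, the left-hand side of (13) is at most $1+|d_{ij}|\le3c_{ij}+d_{ij}^2/2$.

By (7), $\sum_jc_{ij}\le1/\mu$ and $\sum_id_{ij}^2\le\mu^{-2}M_{jj}r_j^2$. In view of (12), the right-hand sides of (13) sum to at most

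$$n\big(3\mu^{-1}+\mu^{-5/2}+\tfrac38\mu^{-4}\big).$$

For the linear terms, let $g_i=\dot f_i/M_{ii}$ on $L$ and $g_i=0$ on $J\setminus L$. Then $\|Mg\|\le\|g\|\le\sqrt n/\mu$. By the Cauchy–Schwarz inequality,

$$\sum_j\Big|\sum_{i\ne j}\dot f_id_{ij}\Big|=\sum_j|r_j|\,|(Mg)_j-\dot f_j|\le\|r\|\,\frac{2\sqrt n}{\mu}\le n\mu^{-5/2}.$$

Since $\mu\le1/4$, the empirical terms total at most $n\mu^{-4}\le n\mu^{-5}/4$.

*The population term.* Let $a=\nabla\mathcal R(b_J)$. For every $v$, condition (3) gives

$$|a'v|\le(v'\Sigma v)^{1/2},\qquad|\mathcal R(b_J+v)-\mathcal R(b_J)-a'v|\le v'\Sigma v/2.$$

Taking $v=G_J^{-1}a$ in the first inequality shows that $a'G_J^{-1}a\le1/(4\mu^2n)$. Hence $\sum_j(a'G_J^{-1}x_j)^2\le1/(4\mu^2n)$. By (8), $b_{J\setminus j}-b_J=-G_J^{-1}x_jr_j$, and this vector $v$ satisfies $v'\Sigma v\le r_j^2/(4\mu^2n)$. Consequently,

$$\sum_j|\mathcal R(b_{J\setminus j})-\mathcal R(b_J)|\le\frac{\|r\|}{2\mu\sqrt n}+\frac{\|r\|^2}{8\mu^2n}\le\frac{\mu^{-5/2}}4+\frac{\mu^{-5}}{32}\le\frac{\mu^{-5}}{16}.$$

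The lemma follows because $1/4+1/16<1/3$. ∎

The last lemma compares indicators with their conditional expectations, when the threshold for each variable depends on all the others. The Jacobian argument is a finite-dimensional relative of Ramer's change-of-variables formula [20] and of the second-order Stein identity [4], both of which concern Gaussian measures.

**LEMMA B.4.** *Let $y_1,\dots,y_n$ be independent, with continuous log-concave densities $q_i$ on $\mathbb R$ and distribution functions $H_i$. Let $L\subseteq[n]$. Let $T$ be a nonrandom $n\times n$ matrix with zero diagonal and zero rows outside $L$, such that*

$$1+\|T\|\le3/\kappa,\qquad|L|+\|T\|_F^2\le n/\kappa,$$

*where $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. For fixed $t$, put $\theta_i=t+\sum_jT_{ij}y_j$. Then, for $0<\varepsilon\le1$,*

$$P\Big(\Big|\sum_{i\in L}\big(1\{y_i\le\theta_i\}-H_i(\theta_i)\big)\Big|>n\varepsilon\Big)\le2e^{-\kappa n\varepsilon^2/10}.$$

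**PROOF.** Let $\Omega$ be the product of the open intervals $\{q_i>0\}$. By Prékopa's theorem, $H_i$ and $1-H_i$ are log-concave. Thus, on $\{q_i>0\}$,

$$q_i/H_i\ \text{is nonincreasing},\qquad q_i/(1-H_i)\ \text{is nondecreasing}. \tag{14}$$

Fix $|\tau|\le\kappa/8$. Define $\Psi:\Omega\to\Omega$ by $\Psi_i=y_i$ for $i\notin L$, and by

$$H_i(\Psi_i)=H_i(y_i)+\tau\big[\min\{H_i(y_i),H_i(\theta_i)\}-H_i(y_i)H_i(\theta_i)\big]\qquad\text{for }i\in L.$$

The bracket lies between $0$ and $H_i(y_i)(1-H_i(y_i))$. So $\Psi$ is well defined, and the ratios

$$\frac{H_i(\Psi_i)}{H_i(y_i)}\qquad\text{and}\qquad\frac{1-H_i(\Psi_i)}{1-H_i(y_i)}$$

both lie in $[7/8,9/8]$. By (14), $q_i(\Psi_i)/q_i(y_i)$ lies between these two ratios.

The map $\Psi$ is continuous, and it is continuously differentiable off the hyperplanes $\{y_i=\theta_i\}$. There, differentiation gives

$$\nabla\Psi=\operatorname{diag}\Big(\frac{q_i(y_i)}{q_i(\Psi_i)}\Big)(I+\tau N),\qquad N=\operatorname{diag}(g_i)+\operatorname{diag}(c_i)\,T.$$

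Here $g_i=c_i=0$ for $i\notin L$, while for $i\in L$

$$g_i=1\{y_i\le\theta_i\}-H_i(\theta_i),\qquad c_i=\big(1\{y_i>\theta_i\}-H_i(y_i)\big)\frac{q_i(\theta_i)}{q_i(y_i)}.$$

If $q_i(\theta_i)=0$, then $c_i=0$. Otherwise, (14) gives $|c_i|\le H_i(\theta_i)$ for $y_i<\theta_i$, and $|c_i|\le1-H_i(\theta_i)$ for $y_i>\theta_i$. In all cases $|c_i|\le1$, and hence

$$\|\tau N\|\le3/8,\qquad\|N\|_F^2\le n/\kappa,\qquad\operatorname{tr}N=\sum_{i\in L}g_i.$$

It follows that $\|\nabla\Psi-I\|\le1/7+(8/7)(3/8)=4/7$. Integrate this bound along segments in the convex set $\Omega$ that lie in none of the hyperplanes, and extend to all segments by continuity. This shows that $\Psi-\mathrm{id}$ is a contraction, so $\Psi$ is injective. The change-of-variables formula, applied off the hyperplanes, yields

$$E\det(I+\tau N)=\int_\Omega\prod_iq_i(\Psi_i)\,\det\nabla\Psi\,dy\le1.$$

For $l\ge2$ we have $|\operatorname{tr}N^l|\le\|N\|_F^2\|N\|^{l-2}$. The power series of the logarithm therefore gives

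$$\log\det(I+\tau N)\ge\tau\operatorname{tr}N-\frac{\tau^2\|N\|_F^2}{2(1-3/8)}\ge\tau\operatorname{tr}N-\frac{\tau^2n}{\kappa}.$$

Thus $E\exp(\tau\sum_ig_i)\le\exp(\tau^2n/\kappa)$. Markov's inequality with $\tau=\pm\kappa\varepsilon/8$ completes the proof, since $1/8-1/64>1/10$. ∎

## APPENDIX C: PROOFS FOR SECTION 3

**PROOF OF THEOREM 3.1.** Rescale the response so that $\sigma=1$, and write $R=R(m)$ and $\hat R=\hat R(m)$. We show that

$$P\big(\mathcal E(m),\ \hat R-R>\varepsilon+3\eta\big)\le\tfrac52\exp[-\mu^5n\varepsilon^2/50]. \tag{15}$$

Applying (15) to $f$ and to $1-f$ then proves the theorem, because $50\cdot4^5<2^{16}$.

We may assume $\varepsilon+3\eta<1$, since otherwise the event is empty. Put $k=\lfloor\mu^5n\varepsilon/10\rfloor$. If $k=0$, the right-hand side of (15) exceeds one, so assume $k\ge1$. Let $Z$ be the variable of Lemma B.1 for

$$w(z;J)=1+\tfrac12\big[f(z,y-x'b_J)-\mathcal R(b_J)\big]\in[\tfrac12,\tfrac32].$$

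Fix a sample in the event in (15). We bound $Z$ from below using the sets $S_s$ of Lemma B.2. These satisfy

$$|S_s|\ge n-k-\eta n-4k/\mu^2\ge n/2.$$

At every step, each index is therefore drawn with probability at most $6/n$.

Along every attainable sequence, $G_{J_s}\succeq\mu G\succeq4\mu^2n\Sigma$ and $\operatorname{RSS}_{J_s}\le\operatorname{RSS}\le n/(4\mu)$. So Lemma B.3 applies at each step, and

$$V=\sum_{s=0}^{k-1}\Gamma_{J_s}(j_{s+1})\qquad\text{satisfies}\qquad E^*V\le2k\mu^{-5}.$$

With probability at least $1/2$ over the draws, we thus have $V\le4k\mu^{-5}$. Consider such a sequence.

For $s<k$, write $L_s=L(J_s)$ and

$$D_s=\sum_{i\in L_s}f_i(J_s)-n\mathcal R(b_{J_s}).$$

Deletion can only increase the remaining leverages, so $L_{s+1}\subseteq L_s\setminus j_{s+1}$. Since $0\le f\le1$,

$$D_0\ge n(\hat R-R)-(n-|L_0|),\qquad D_{s+1}\ge D_s-\Gamma_{J_s}(j_{s+1})-(|L_s|-|L_{s+1}|).$$

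Summing gives $D_s\ge n(\hat R-R)-V-(n-|L_s|)$. Now use $\mathcal R\ge0$, Lemma B.3 and the identity $n-|L_s|+|L_s\setminus S_s|=s+|J_s\setminus S_s|$. We obtain

$$\begin{aligned}
2(n-s)(W_s-1)&=\sum_{j\in S_s}\big[f_j(J_s)-\mathcal R(b_{J_s\setminus j})\big]-2|J_s\setminus S_s|\\
&\ge D_s-|L_s\setminus S_s|-\mu^{-5}/3-2|J_s\setminus S_s|\\
&\ge n(\hat R-R)-V-k-\mu^{-5}/3-3\eta n-12k\mu^{-2}\\
&\ge n\varepsilon-5k\mu^{-5}\ \ge\ n\varepsilon/2.
\end{aligned}$$

The last line uses $k+\mu^{-5}/3+12k\mu^{-2}\le k\mu^{-5}$, which holds because $k\ge1$ and $\mu\le1/4$.

Hence $W_s\ge1+\varepsilon/4\ge e^{\varepsilon/5}$ for all $s<k$. By Lemma B.1(ii), every sample in the event in (15) satisfies

$$Z\ge\tfrac12e^{k\varepsilon/5}\ge\tfrac12e^{-1/5}\exp[\mu^5n\varepsilon^2/50].$$

Since $EZ=1$ and $2e^{1/5}<5/2$, Markov's inequality gives (15). ∎

**PROOF OF COROLLARY 3.2.** We have $R(\tilde m)-\min_mR(m)\le2\max_m|\hat R(m)-R(m)|$. Apply Theorem 3.1 and a union bound. ∎

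## APPENDIX D: PROOFS FOR SECTION 4

**PROOF OF THEOREM 4.1.** Drop $m$ from the notation. Let $z=(y,\omega)$ with $\omega$ as in (N), and let $H_\omega$ be the distribution function of $q_\omega$. A probability density with Lipschitz constant $\sigma^{-2}$ is bounded by $1/\sigma$. For fixed $t$, the loss

$$f(z,r)=H_\omega(t+y-r)$$

therefore satisfies (3). For this loss,

$$\mathcal R(b)=EH_\omega(t+x'b)=P(y-x'b\le t).$$

Thus $R=F(t)$. The same formula shows that $F$ is Lipschitz with constant $1/\sigma$.

*A fixed threshold.* Condition on $\omega_1,\dots,\omega_n$, and suppose that $G$ is invertible. This fixes $M=M^{[n]}$ and $L=\{i:M_{ii}\ge\kappa\}$. The responses are conditionally independent with densities $q_{\omega_i}$. Put $T_{ij}=-M_{ij}/M_{ii}$ for $i\in L$ and $j\ne i$, and $T_{ij}=0$ otherwise. Then $\|T\|\le1+1/\kappa$, and (7) gives

$$|L|+\|T\|_F^2\le\sum_{i\in L}1/M_{ii}\le n/\kappa.$$

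So Lemma B.4 applies. For $i\in L$, (8) shows that $\theta_i=t+y_i-r_i$. Hence $1\{y_i\le\theta_i\}=1\{r_i\le t\}$ and $H_{\omega_i}(\theta_i)=f(z_i,r_i)$. Under (R2), at most $\eta n$ indices lie outside $L$. Therefore

$$P\big(\mathcal E(m),\ |\hat F(t)-\hat R|>\varepsilon/4+\eta\big)\le2e^{-\kappa n\varepsilon^2/160}.$$

Combining this with Theorem 3.1, applied with $\varepsilon/2$, we get

$$P\big(\mathcal E(m),\ |\hat F(t)-F(t)|>3\varepsilon/4+4\eta\big)\le7\exp[-2^{-18}\kappa^5n\varepsilon^2]. \tag{16}$$

*All thresholds.* Let $t_*=2\sigma\kappa^{-3/2}\varepsilon^{-1/2}$. On $\mathcal E(m)$ we have $\sum_{i\in L}r_i^2\le n\sigma^2/\kappa^3$. The fraction of residuals with $|r_i|\ge t_*$ is thus at most $\eta+\varepsilon/4$.

Choose a nonrandom grid in $[-t_*,t_*]$ that contains both endpoints, has mesh at most $\sigma\varepsilon/4$, and has at most $18(\kappa\varepsilon)^{-3/2}$ points. Suppose that $\mathcal E(m)$ occurs and that $|\hat F-F|\le3\varepsilon/4+4\eta$ on the grid. Monotonicity of $\hat F$ and the Lipschitz property of $F$ give $|\hat F-F|\le\varepsilon+4\eta$ on $[-t_*,t_*]$. For $t>t_*$, both $1-\hat F(t)$ and $1-F(t)$ lie between zero and

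$$1-\hat F(t_*)+3\varepsilon/4+4\eta\le\varepsilon+5\eta.$$

The case $t<-t_*$ is symmetric. A union bound over the grid in (16) finishes the proof. ∎

**PROOF OF COROLLARY 4.2.** Part (i) is a union bound. For (ii), take $\kappa$ from Proposition 2.1, and apply (i) with $\varepsilon/6$ in place of $\varepsilon$ and with $\eta=\pi+\varepsilon/6$. After adjusting constants, Proposition 2.1 gives $P(\mathcal E^c)\le C\,\#\mathcal M\,e^{-cn\varepsilon^2}$.

For (iii), argue in the same way. Outside the additional event, (R3) holds for every model, because $\operatorname{RSS}(m)\le\sum_i(y_i-\bar y)^2$ and $\kappa\le1/K$. ∎

**PROOF OF PROPOSITION 4.3.** Suppose that $\Delta\le\delta$, and take any $m\in\mathcal M$. The interval $[\hat l(m),\hat u(m)]$ has $\hat F_m$-mass at least $1-\alpha$. Its interior has $\hat F_m$-mass less than $1-\alpha$, since otherwise a shorter closed interval would qualify.

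The masses of any interval under $\hat F_m$ and $F_m$ differ by at most $2\delta$, and $F_m$ has no atoms. Hence $F_m(\hat u(m))-F_m(\hat l(m))$ is within $2\delta$ of $1-\alpha$. This difference is the conditional coverage probability of $\mathcal I(m)$. The bound holds for all $m$ simultaneously, and hence for any selected model. ∎

**PROOF OF PROPOSITION 4.4.** The lower bound in the first display follows from Proposition 4.3. For the upper bound, any closed interval with $F_m$-mass at least $1-\alpha+2\delta$ has $\hat F_m$-mass at least $1-\alpha$. Its length is therefore at least $|\mathcal I(m)|\ge|\mathcal I(\hat m)|$.

Under the additional assumption, $F_m$ has a log-concave density $q$, because linear images of log-concave laws are log-concave. Let $q^*$ be the nonincreasing rearrangement of $q$ on $[0,\infty)$. The length of the interval $\{\log q\ge s\}$ is concave in $s$ where that interval is nonempty, so $q^*$ is log-concave as well.

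The smallest mass outside an interval of length $\ell$ is $\int_\ell^\infty q^*$. By Prékopa's theorem, $-\log\int_\ell^\infty q^*$ is convex in $\ell$, and it vanishes at zero. It follows that the shortest length with coverage $1-a$, divided by $\log(1/a)$, is nondecreasing in $a\in(0,1)$. Taking the minimum over $m$ shows that $\lambda(1-a)/\log(1/a)$ is nondecreasing too. Comparing $a=\alpha$ with $a=\alpha\pm2\delta$ gives the second display. ∎

## REFERENCES

[1] AMANN, N., LEEB, H. and STEINBERGER, L. (2023). Uncertainty quantification via cross-validation and its variants under algorithmic stability. arXiv:2312.14596.

[2] AVELIN, B. and VIITASAARI, L. (2022). Concentration inequalities for leave-one-out cross validation. arXiv:2211.02478.

[3] BATSON, J., SPIELMAN, D. A. and SRIVASTAVA, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* **41** 1704–1721.

[4] BELLEC, P. C. and ZHANG, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* **49** 1864–1903.

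[5] BIAN, M. and BARBER, R. F. (2022). Training-conditional coverage for distribution-free predictive inference. arXiv:2205.03647.

[6] BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

[7] BOUSQUET, O., KLOCHKOV, Y. and ZHIVOTOVSKIY, N. (2020). Sharper bounds for uniformly stable algorithms. In *Proceedings of the 33rd Conference on Learning Theory.*

[8] FLOYD, S. and WARMUTH, M. (1995). Sample compression, learnability, and the Vapnik–Chervonenkis dimension. *Machine Learning* **21** 269–304.

[9] KOLTCHINSKII, V. and MENDELSON, S. (2013). Bounding the smallest singular value of a random matrix without concentration. arXiv:1312.3580.

[10] LEEB, H. (2009). Conditional predictive inference post model selection. *Ann. Statist.* **37** 2838–2876.

[11] LEEB, H. and SENITSCHNIG, N. (2018). Prediction out-of-sample using block shrinkage estimators: Model selection and predictive inference. arXiv:1809.04275.

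[12] LIANG, R. and BARBER, R. F. (2023). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. arXiv:2311.04295.

[13] LIANG, R., ZHU, W. and BARBER, R. F. (2024). Conformal prediction after data-dependent model selection. arXiv:2408.07066.

[14] LOVÁSZ, L. and VEMPALA, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

[15] MOURTADA, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* **50** 2157–2178.

[16] NGUYEN-CUNG, T. and NGUYEN, B. T. (2026). Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870.

[17] PAOURIS, G. (2006). Concentration of mass on convex bodies. *Geom. Funct. Anal.* **16** 1021–1049.

[18] PATIL, P., RINALDO, A. and TIBSHIRANI, R. J. (2022). Estimating functionals of the out-of-sample error distribution in high-dimensional ridge regression. In *Proceedings of AISTATS 2022.*

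[19] POURNADERI, M. and XIANG, Y. (2024). Training-conditional coverage bounds for uniformly stable learning algorithms. arXiv:2404.13731.

[20] RAMER, R. (1974). On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* **15** 166–187.

[21] RUDELSON, M. and VERSHYNIN, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. *Int. Math. Res. Not.* **2015** 9594–9617.

[22] STEINBERGER, L. and LEEB, H. (2023). Conditional predictive inference for stable algorithms. *Ann. Statist.* **51** 290–311.

[23] PRÉKOPA, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[24] WAUDBY-SMITH, I. and RAMDAS, A. (2024). Estimating means of bounded random variables by betting. *J. Roy. Statist. Soc. Ser. B* **86** 1–27.

[25] YANG, Y. and KUCHIBHOTLA, A. K. (2021). Selection and aggregation of conformal prediction sets. arXiv:2104.13871.
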